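\documentclass[12pt, a4paper]{amsart}
\usepackage{amscd, amssymb, amsthm}

\def\newspan{\operatorname{span}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\CG{\mathcal{C}_\Gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Compressions of semigroups of partial isometries]{Compressions of
semigroups of partial isometries\\ and the Lindiarni--Raeburn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma$ be a nonzero totally ordered abelian group, and let
$B_{\Gamma^+}\times_\tau\Gamma^+$ be the crossed product whose
representations correspond to semigroups of partial isometries indexed by
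$\Gamma^+$. We give a short and elementary proof of the structure theorem
of Lindiarni and Raeburn for this algebra. It rests on one observation
about irreducible nilpotent semigroups: either the kernels of the nonzero
operators have dense union, or the semigroup consists of truncated shifts.
The proof needs no criterion for faithfulness of representations, and it
does not require $\Gamma$ to be a subgroup of $\R$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma^+$ be the semigroup of nonnegative elements in a totally
ordered abelian group $\Gamma$. The partial-isometric crossed product
$B_{\Gamma^+}\times_\tau\Gamma^+$ of Lindiarni and Raeburn \cite{lr} is
generated by a universal semigroup $\{v_r:r\in\Gamma^+\}$ of partial
isometries. Their main theorem \cite[Theorem~5.6]{lr} describes this
algebra for subgroups $\Gamma$ of $\R$. It places the algebra at the centre
of a square of six extensions, built from two maps onto the Toeplitz algebra
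$\T(\Gamma)$. It then filters the common kernel $\I$ of these maps by a
chain of ideals, identifies the jumps in the chain as algebras of compact
operators, and shows that the chain is otherwise continuous. Here we prove
all of this directly from the definitions.

The difficulty lies in identifying the jumps and in proving continuity from
the left. In \cite{lr}, both steps depend on knowing that a direct sum of
truncated shifts gives a faithful representation of an auxiliary crossed
product, and this comes from a theorem of Fowler on product systems of
Hilbert bimodules \cite[Corollary~9.4]{f}. The calculation of the jumps also
uses an analysis of the algebras generated by truncated shifts, a Morita
equivalence with the commutator ideal of $\T(\Gamma)$, and the theorem of
Douglas \cite{d} that this ideal is simple when $\Gamma\subset\R$.

Parts of this picture have since been generalised. Adji and Zahmatkesh
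\cite[Proposition~4.1]{az} obtained the square of extensions for arbitrary
$\Gamma$ from exact sequences of crossed products; their proposition does
not treat the filtration of $\I$. Hancock and Raeburn \cite{hr} had shown
that truncated shifts generate the universal algebra for the semigroup
$\N$, and Tolich \cite{t} extended this to amenable doubly quasi-lattice
ordered groups (see also \cite{st}). Another treatment of $\N$, which
includes a direct calculation of the matrix ideals, is due to Roch
\cite{roch}.

Our point is that the structure theorem does not need a faithful
representation. We show that an irreducible semigroup $V$ of partial
isometries which vanishes outside an interval $I$ is either the semigroup
of truncated shifts on $\ell^2(I)$, or has
$\bigcup_{t\in I}\ker V_t$ dense (Proposition~\ref{dichotomy}). For
$I=[0,s]$, this says that there is just one irreducible representation at
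the jump, and so the jump is an algebra of compact operators. For
$I=[0,s)$, it says that $V$ is a strong limit of compressions which vanish
earlier, and this gives continuity from the left. Thus one short argument
replaces Fowler's theorem, the Morita equivalence and Douglas's simplicity
theorem, and we have no use for dual actions, conditional expectations or
normal forms for words in the generators. As a by-product, the whole
theorem holds for every nonzero totally ordered abelian group.

The techniques are classical. The proof of Proposition~\ref{dichotomy} is a
wandering-vector argument of the kind behind the Halmos--Wallen
decomposition of a power partial isometry \cite{hw, hrt}, and for
$\Gamma=\Z$ the proposition follows from that decomposition. Strongly
continuous nilpotent semigroups were classified by Wallen \cite{w}; we
assume no continuity, and need no classification. Estimating norms by strong
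limits of compressions is familiar from the finite section method and from
Choi's work on the free group \cite{choi}.

\smallskip

In \S\ref{prelim} we prove three standard lemmas, so that the argument is
self-contained. The key proposition is in \S\ref{reps}. In \S\ref{cps} we
define the crossed products and check their universal properties, and in
\S\ref{structure} we state and prove the structure theorem.

\subsection*{Conventions}
The group $\Gamma$ is discrete, abelian, totally ordered and nonzero. (The
last condition is implicit in \cite{lr}: for $\Gamma=\{0\}$ we have $\I=0$,
and part~(a) of Theorem~\ref{main} fails.) An \emph{interval} is a subset of
$\Gamma^+$ of the form $[0,s]$ with $s\geq0$ or $[0,s)$ with $s>0$. The
point masses in an $\ell^2$-space are denoted by $\varepsilon_t$, and
$\xi\otimes\overline\eta$ is the operator $h\mapsto(h\,|\,\eta)\xi$.

Ideals are closed and two-sided. Apart from the basic theory of
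$C^*$-algebras, we use two textbook facts. First, every ideal is the
intersection of the kernels of the irreducible representations which vanish
on it. Second, the Fourier transform identifies both the full and the
reduced $C^*$-algebra of $\Gamma$ with $C(\hat\Gamma)$, carrying the unitary
associated to $r\in\Gamma$ to the function
$\epsilon_r:\gamma\mapsto\gamma(r)$.

\section{Preliminaries}\label{prelim}

\subsection{Partial isometries}
If $W$ is a partial isometry, then $W^*W$ is the projection on
$(\ker W)^\perp$, and hence $\|Wh\|=\|h\|$ if and only if $W^*Wh=h$. The
first lemma is one half of \cite[Lemma~2]{hw}.

\begin{lemma}\label{commute}
If $U$, $W$ and $UW$ are partial isometries, then $U^*U$ and $WW^*$ commute.
\end{lemma}

\begin{proof}
The contraction $E=U^*UWW^*$ satisfies $E^2=U^*(UW)(UW)^*(UW)W^*=E$, and an
idempotent contraction is self-adjoint.
\end{proof}

\subsection{Compressions}
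The \emph{compression} of $X\in B(H)$ to a closed subspace $H'$ is the
operator $PX|_{H'}$, where $P$ is the projection on $H'$.

\begin{lemma}\label{limit}
Let $\rho$ be a representation on $H$ of a $C^*$-algebra $A$ with generating
set $G$, and let $\{H_t\}$ be an increasing net of closed subspaces with
dense union. Suppose that $\rho_t$ is a representation of $A$ on $H_t$ such
that $\rho_t(g)$ is the compression of $\rho(g)$ for each $g\in G$. Then
$\bigcap_t\ker\rho_t\subset\ker\rho$.
\end{lemma}

\begin{proof}
Extend each $\rho_t(a)$ by zero on $H_t^\perp$. Since representations are
contractive, the elements $a$ for which $\rho_t(a)\to\rho(a)$ strongly form
a closed subalgebra of $A$. The projections $P_t$ on $H_t$ converge strongly
to $1$, and $\rho_t(g)=P_t\rho(g)P_t$ for $g\in G\cup G^*$. So this
subalgebra contains $G\cup G^*$, and is all of $A$.
\end{proof}

\subsection{The Toeplitz extension}
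For $r\in\Gamma^+$, let $T_r$ be the isometry
$\varepsilon_t\mapsto\varepsilon_{t+r}$ on $\ell^2(\Gamma^+)$. These
isometries generate the Toeplitz algebra $\T(\Gamma)$, whose commutator
ideal we denote by $\CG$. The next lemma goes back to Douglas \cite{d} and
Murphy \cite{m}.

\begin{lemma}\label{symbol}
There are surjective homomorphisms $\psi_T,\psi_{T^*}:\T(\Gamma)\to
C(\hat\Gamma)$ with $\psi_T(T_r)=\epsilon_r$ and
$\psi_{T^*}(T_r)=\epsilon_{-r}$. Both have kernel $\CG$, and $\CG$ is
generated as an ideal by $\{1-T_rT_r^*:r\in\Gamma^+\}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the regular representation of $\Gamma$. For $t\in\Gamma^+$,
the compression of $\{\lambda_r:r\in\Gamma^+\}$ to $\ell^2(\Gamma^+-t)$ is
unitarily equivalent to $\{T_r\}$, and these subspaces increase with dense
union in $\ell^2(\Gamma)$. Apply Lemma~\ref{limit} to the $C^*$-algebra
generated by the $T_r\oplus\lambda_r$: it shows that the second coordinate
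representation factors through the first. So $T_r\mapsto\lambda_r$ extends
to a homomorphism, and the Fourier transform gives $\psi_T$. Composing with
the automorphism induced by $\gamma\mapsto\gamma^{-1}$ gives $\psi_{T^*}$,
which therefore has the same kernel.

Let $\mathcal D$ be the ideal generated by the commutators
$1-T_rT_r^*=[T_r^*,T_r]$. Then $\mathcal D\subset\CG\subset\ker\psi_T$. The
images of the $T_r$ in $\T(\Gamma)/\mathcal D$ are unitary, and so extend to
a unitary representation of $\Gamma$. Hence the quotient map factors through
$\psi_T$, and $\ker\psi_T\subset\mathcal D$.
\end{proof}

\section{Irreducible partial-isometric representations}\label{reps}

By a \emph{partial-isometric representation} of $\Gamma^+$ we mean a family
$V=\{V_r:r\in\Gamma^+\}$ of partial isometries on a Hilbert space $H$ with
$V_0=1$ and $V_rV_t=V_{r+t}$. As $r$ increases, the kernel of $V_r$
increases and its range decreases. We say that $V$ is \emph{supported in}
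$I$ if $V_r=0$ for all $r\notin I$, and that $V$ is \emph{irreducible} if
$H\neq0$ and the $V_r$ have no common reducing subspace other than $0$ and
$H$.

Each interval $I$ supports a representation $S^I$ by \emph{truncated shifts}
on $\ell^2(I)$:
\[
S^I_r\varepsilon_t=\begin{cases}
\varepsilon_{t+r}&\text{if $t+r\in I$,}\\
0&\text{if $t+r\notin I$.}\end{cases}
\]
As in \cite{lr}, we write $J^s$ for $S^{[0,s]}$ and $K^s$ for $S^{[0,s)}$.

\begin{prop}\label{dichotomy}
Let $V$ be an irreducible partial-isometric representation on $H$ which is
supported in an interval $I$. Then either $\bigcup_{t\in I}\ker V_t$ is
dense in $H$, or $V$ is unitarily equivalent to $S^I$.
\end{prop}

\begin{proof}
The union is a subspace. If it is not dense, choose a unit vector $\xi$
orthogonal to it, and put $\xi_t:=V_t\xi$. For $t\in I$ we have
$V_t^*\xi_t=\xi$ and $\|\xi_t\|=1$, and for $t\notin I$ we have $\xi_t=0$.

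Given $r>0$, there exists $u\in I$ with $u+r\notin I$: take $u=s$ if
$I=[0,s]$, and $u=\max\{s-r,0\}$ if $I=[0,s)$. Then $V_uV_r=0$, so the range
of $V_r$ lies in $\ker V_u$ and is orthogonal to $\xi$. Thus $V_r^*\xi=0$
for every $r>0$.

Now let $t\in I$. If $r\leq t$, then $V_r$ maps the unit vector $\xi_{t-r}$
to the unit vector $\xi_t$, and hence $V_r^*\xi_t=\xi_{t-r}$. If $r>t$, then
\[
V_r^*\xi_t=V_{r-t}^*V_t^*\xi_t=V_{r-t}^*\xi=0,
\]
and in particular $(\xi_t\,|\,\xi_r)=(V_r^*\xi_t\,|\,\xi)=0$. Since also
$V_r\xi_t=\xi_{t+r}$ for all $r$, the set $\{\xi_t:t\in I\}$ is orthonormal
and its closed span reduces $V$. By irreducibility it is a basis for $H$,
and the unitary $\varepsilon_t\mapsto\xi_t$ intertwines $S^I$ and $V$.
\end{proof}

\begin{cor}\label{approx}
Let $s>0$, and let $V$ be an irreducible partial-isometric representation on
$H$ with $V_s=0$. Then there is an increasing family $\{H_t:t\in[0,s)\}$ of
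closed subspaces with dense union such that the compression of $V$ to $H_t$
is a partial-isometric representation supported in $[0,t]$.
\end{cor}

\begin{proof}
We apply Proposition~\ref{dichotomy} with $I=[0,s)$. If $V$ is equivalent to
$K^s$, we may assume $V=K^s$ and take $H_t=\ell^2([0,t])$; the compression
is then $J^t$. Otherwise we take $H_t=\ker V_t$. This subspace is invariant
because the $V_r$ commute, so the compressions are restrictions and form a
semigroup. For $r\geq t$ the restriction of $V_r$ is zero. For $r<t$ it has
kernel $\ker V_r\subset H_t$ and is isometric on $H_t\ominus\ker V_r$, so it
is a partial isometry.
\end{proof}

\begin{example}
Both choices of $H_t$ are needed. When $\Gamma=\R$, the kernels of the
$K^s_t$ for $t<s$ are all orthogonal to $\varepsilon_0$. On the other hand,
the truncated translations on $L^2(0,s)$ studied in \cite{w} have kernels
$L^2(s-t,s)$, whose union is dense.
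\end{example}

\section{Crossed products associated to intervals}\label{cps}

Let $I$ be an interval or $\Gamma^+$ itself. For $r\in\Gamma^+$, let
$1_r\in\ell^\infty(I)$ be the characteristic function of
$\{t\in I:t\geq r\}$; thus $1_0=1$, and $1_r=0$ for $r\notin I$. Because
$1_r1_t=1_{\max\{r,t\}}$, the closed span $B_I$ of these functions is a
unital $C^*$-algebra. Translation gives endomorphisms $\tau_r$ of $B_I$ with
$\tau_r(1_t)=1_{r+t}$.

Following \cite[\S4]{lr}, we call $(\pi,V)$ a \emph{covariant pair} if $\pi$
is a unital representation of $B_I$ and $V$ is a partial-isometric
representation on the same space such that
\begin{equation}\label{cov}
\pi(\tau_r(f))=V_r\pi(f)V_r^*\quad\text{and}\quad
V_r^*V_r\,\pi(f)=\pi(f)\,V_r^*V_r
\end{equation}
for all $r\in\Gamma^+$ and $f\in B_I$. (Our requirement $V_0=1$ costs
nothing, since (\ref{cov}) makes the idempotent $V_0$ surjective.) The
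\emph{partial-isometric crossed product} $B_I\times_\tau\Gamma^+$ is the
$C^*$-algebra generated by a universal covariant pair $(i^I,v^I)$: every
covariant pair is the image of $(i^I,v^I)$ under a unital representation of
$B_I\times_\tau\Gamma^+$.

The following description is in \cite[Proposition~5.1]{lr} and
\cite[Proposition~9.6]{f}, and the proof is the usual one.

\begin{prop}\label{universal}
The elements $v^I_r$ generate $B_I\times_\tau\Gamma^+$, and $v^I_r=0$ for
$r\notin I$. For every partial-isometric representation $V$ supported in
$I$, there is a representation of $B_I\times_\tau\Gamma^+$ which sends each
$v^I_r$ to $V_r$.
\end{prop}

\begin{proof}
Taking $f=1$ in (\ref{cov}) gives $i^I(1_r)=v^I_r(v^I_r)^*$, which proves
the first sentence. Given $V$, put $E_r=V_rV_r^*$; these projections
decrease. If $f=\sum_{k=1}^nc_k1_{r_k}$ with $r_1<\dots<r_n$ in $I$, then
\[
\sum_{k=1}^nc_kE_{r_k}
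=\sum_{k=1}^{n-1}f(r_k)(E_{r_k}-E_{r_{k+1}})+f(r_n)E_{r_n}.
\]
The projections on the right are mutually orthogonal, so this operator has
norm at most $\|f\|_\infty$. Hence $1_r\mapsto E_r$ extends to a contractive
linear map $\pi$ on $B_I$, which is a unital representation because
$E_rE_t=E_{\max\{r,t\}}$. It suffices to check (\ref{cov}) for $f=1_t$. Then
the first relation reads $E_{r+t}=V_rE_tV_r^*$, and the second is
Lemma~\ref{commute}. So $(\pi,V)$ is covariant.
\end{proof}

From now on we write $B:=B_{\Gamma^+}\times_\tau\Gamma^+$ and
$v:=v^{\Gamma^+}$. By Proposition~\ref{universal}, the unital
representations of $B$ are precisely the representations $\rho_V$ determined
by $\rho_V(v_r)=V_r$, where $V$ is a partial-isometric representation.
Clearly $\rho_V$ is irreducible if and only if $V$ is. The proposition also
gives, for each interval $I$, a surjection
$q_I:B\to B_I\times_\tau\Gamma^+$ with $q_I(v_r)=v^I_r$.

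\begin{cor}\label{kernel}
The ideal $\ker q_I$ is generated by $\{v_r:r\notin I\}$. Thus $\rho_V$
vanishes on $\ker q_I$ if and only if $V$ is supported in $I$.
\end{cor}

\begin{proof}
These elements belong to $\ker q_I$, and by Proposition~\ref{universal}
every unital representation of $B$ which annihilates them factors through
$q_I$.
\end{proof}

\section{The structure of $B_{\Gamma^+}\times_\tau\Gamma^+$}\label{structure}

We abbreviate $q_{[0,s]}$ to $q_s$ and $q_{[0,s)}$ to $q_s^-$. The
partial-isometric representations $r\mapsto T_r$ and $r\mapsto T_r^*$ give
surjections $\phi_T$ and $\phi_{T^*}$ of $B$ onto $\T(\Gamma)$, with
$\phi_T(v_r)=T_r$ and $\phi_{T^*}(v_r)=T_r^*$. Notice that
\begin{equation}\label{defects}
1-v_r^*v_r\in\ker\phi_T\quad\text{and}\quad 1-v_rv_r^*\in\ker\phi_{T^*}
\quad\text{for all $r\in\Gamma^+$.}
\end{equation}
For subgroups of $\R$, the following is \cite[Theorem~5.6]{lr}.

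\begin{thm}\label{main}
Let $\Gamma$ be a nonzero totally ordered abelian group, and put
$\I=\ker\phi_T\cap\ker\phi_{T^*}$. The diagram
\[
\begin{CD}
@. 0 @. 0 @. 0\\
@. @VVV @VVV @VVV\\
0 @>>> \I @>>> \ker\phi_{T^*} @>{\phi_T}>> \CG @>>> 0\\
@. @VVV @VVV @VVV\\
0 @>>> \ker\phi_T @>>> B_{\Gamma^+}\times_\tau\Gamma^+ @>{\phi_T}>>
\T(\Gamma) @>>> 0\\
@. @V{\phi_{T^*}}VV @V{\phi_{T^*}}VV @V{\psi_{T^*}}VV\\
0 @>>> \CG @>>> \T(\Gamma) @>{\psi_T}>> C(\hat\Gamma) @>>> 0\\
@. @VVV @VVV @VVV\\
@. 0 @. 0 @. 0
\end{CD}
\]
commutes, and its rows and columns are exact. The ideals
$\I_s:=\I\cap\ker q_s$ for $s\geq0$ and $\I_s^-:=\I\cap\ker q_s^-$ for $s>0$
satisfy
\smallskip

\textnormal{(a)} $\I/\I_0\cong\C$;
\smallskip

\textnormal{(b)} $\I_s^-/\I_s\cong\K(\ell^2([0,s]))$ for $s>0$;
\smallskip

\textnormal{(c)} $\I_s^-=\bigcap_{t<s}\I_t$ for $s>0$;
\smallskip

\textnormal{(d)} $\I_s=\overline{\bigcup_{r>s}\I_r^-}$ for $s\geq0$.
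\end{thm}

We deal with the diagram first, and then with the four statements about
$\I$.

\begin{proof}[Proof of commutativity and exactness]
The middle row and column are exact by construction, and the bottom row and
right-hand column are exact by Lemma~\ref{symbol}. Both
$\psi_{T^*}\circ\phi_T$ and $\psi_T\circ\phi_{T^*}$ send $v_r$ to
$\epsilon_{-r}$, so they are equal. It follows that $\phi_T(\ker\phi_{T^*})$
and $\phi_{T^*}(\ker\phi_T)$ are contained in $\CG$. Both are ideals of
$\T(\Gamma)$, and by (\ref{defects}) both contain every $1-T_rT_r^*$. So
both equal $\CG$ by Lemma~\ref{symbol}, and the top row and left-hand column
are exact. The other three squares commute because their maps are inclusions
and restrictions.
\end{proof}

\begin{proof}[Proof of \textnormal{(a)} and \textnormal{(b)}]
For $s\geq0$, let $N_s$ be the ideal of $B$ generated by $v_s$. Then
$N_0=B$, and $N_s=\ker q_s^-$ for $s>0$ by Corollary~\ref{kernel}. If we put
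$\I_0^-:=\I$, then $\I_s^-=\I\cap N_s$ for all $s\geq 0$, and (a) becomes
the case $s=0$ of (b). We show that the restriction of $\rho_{J^s}$ to
$\I_s^-$ has kernel $\I_s$ and range $\K(\ell^2([0,s]))$.

Since $J^s$ is supported in $[0,s]$, $\rho_{J^s}$ vanishes on $\I_s$.
Conversely, suppose that $x\in\I_s^-$ and $\rho_{J^s}(x)=0$, and let
$\rho_V$ be an irreducible representation which vanishes on $\ker q_s$.
Proposition~\ref{dichotomy} for $I=[0,s]$ says that either $V_s=0$, in which
case $\rho_V$ vanishes on $N_s$, or $V$ is equivalent to $J^s$. In both
cases $\rho_V(x)=0$. Thus $x\in\ker q_s$, and hence $x\in\I_s$.

The operator $\rho_{J^s}(v_s)=\varepsilon_s\otimes\overline\varepsilon_0$
has rank one, so $\rho_{J^s}(N_s)$ consists of compact operators. Now choose
$r>s$. By (\ref{defects}),
\[
y:=(1-v_r^*v_r)\,v_s\,(1-v_rv_r^*)
\]
belongs to $\I_s^-$, and
$\rho_{J^s}(y)=\varepsilon_s\otimes\overline\varepsilon_0$ because
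$J^s_r=0$. So the range contains
$\rho_{J^s}(v_{s-a}^*\,y\,v_b^*)=\varepsilon_a\otimes\overline\varepsilon_b$
for all $a,b\in[0,s]$, and is therefore $\K(\ell^2([0,s]))$.
\end{proof}

\begin{proof}[Proof of \textnormal{(c)}]
Corollary~\ref{kernel} gives $\ker q_s^-\subset\ker q_t$ for $t<s$.
Conversely, suppose that $x\in\bigcap_{t<s}\ker q_t$, and let $\rho_V$ be an
irreducible representation which vanishes on $\ker q_s^-$, so that $V_s=0$.
Let $V^t$ be the compression of $V$ to the subspace $H_t$ of
Corollary~\ref{approx}. It is supported in $[0,t]$, so $\rho_{V^t}(x)=0$ for
every $t<s$, and Lemma~\ref{limit} gives $\rho_V(x)=0$. Thus
$\ker q_s^-=\bigcap_{t<s}\ker q_t$, and (c) follows on intersecting with
$\I$.
\end{proof}

\begin{proof}[Proof of \textnormal{(d)}]
The ideals $N_r=\ker q_r^-$ for $r>s$ form a chain, so the closure of their
union is the ideal generated by $\{v_r:r>s\}$. By Corollary~\ref{kernel},
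this is $\ker q_s$. In particular, $\I_s$ contains
$\overline{\bigcup_{r>s}\I_r^-}$. For the other inclusion, write $x\in\I_s$
as a limit of elements $x_n\in N_{r_n}$ with $r_n>s$, and let $\{e_i\}$ be
an approximate identity for $\I$. Then $e_ix_n\in\I_{r_n}^-$ and
$x=\lim_i\lim_ne_ix_n$, so $x\in\overline{\bigcup_{r>s}\I_r^-}$.
\end{proof}

\end{document}
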